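\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\H{\mathbb H}
\def\rh{{\bf H}_{\R}}
\def\ch{{\bf H}_{\C}}
\def\sc{\mathcal S}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\secref}[1]{Section~\ref{#1}}
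\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}

\begin{document}

\title[Simple Length Rigidity]{Simple Length Rigidity in Real and Complex Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the fundamental group of a closed orientable surface of genus $g\geq 3$. We prove that a discrete, faithful representation of $\Gamma$ into $\PO(n,1)$ or $\PU(n,1)$ is determined, on its minimal invariant totally geodesic subspace, by the translation lengths of the non-separating simple closed curves. This holds for every $n$, and was known for real hyperbolic spaces of dimension two and three. The bound on the genus is optimal: for $g=2$ the statement fails in $\rh^4$ and in $\ch^2$.

Further, we show that every minimal representation of this kind admits a pants decomposition in which each curve has distinct eigenvalues and each pair of pants acts irreducibly.
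\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed orientable surface of genus $g\geq2$, let $\Gamma=\pi_1(\Sigma_g)$, and let $G$ be the isometry group of a rank one symmetric space $X$ of non-compact type. The most accessible functions on the deformation space $\Hom(\Gamma,G)/G$ are the translation lengths $\ell_\rho(\gamma)=\inf_{x\in X}d(x,\rho(\gamma)x)$. Kim \cite{kim} proved that the lengths of all elements of $\Gamma$ determine an irreducible non-elementary representation. The \emph{simple length rigidity problem} asks whether the simple closed curves already suffice. Kim's argument does not apply to it. That argument uses the density of the axes of $\Gamma$ among all geodesics joining limit points, and simple geodesics are very far from dense \cite{bs}.

When $X=\rh^2$, simple length rigidity of Fuchsian groups follows from the Fenchel-Nielsen coordinates. When $X=\rh^3$, Bridgeman and Canary \cite{bc} proved it for all discrete, faithful representations into $\PSL(2,\C)$, even if the lengths are only known up to a common factor. March\'e and Wolff \cite{mw} gave non-discrete counterexamples. In higher rank and for $g\geq3$, Bridgeman, Canary and Labourie \cite{bcl} proved the analogous statement for the spectral radii of Hitchin representations, and Wang \cite{wang} has recently obtained it, up to duality, for their Hilbert lengths. To our knowledge the problem has remained open in $\rh^n$ for every $n\geq4$ and in $\ch^n$ for every $n\geq2$, even for convex cocompact representations.

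In all the known cases a loxodromic element has eigenvalues of distinct moduli, and its eigenlines are known in advance to be transverse to those of other elements. In higher dimensional hyperbolic spaces, all eigenvalues but two have modulus one. They may be repeated, and an eigenline may be orthogonal to the fixed points of the neighbouring curves.

Eigenlines also play a role in the work of Gongopadhyay and Kalane \cite{gk}. They observed that eigenvalues and fixed points do not determine a loxodromic element of $\Sp(2,1)$, and they recorded the missing data, its complex eigenlines, as spatial invariants called \emph{projective points}. With these they classified loxodromic pairs, and then glued the pairs into surface groups in the manner of Parker and Platis \cite{pp}. We adopt their term, and our argument likewise passes from pairs to the whole group. What has to be shown here is that suitable simple curves have well-defined projective points, and that the positions of these points can be read from lengths alone.

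\medskip
In this paper a \emph{hyperbolic space} is $\rh^n$ with curvature $-1$, or $\ch^n$ with curvature in $[-4,-1]$, where $n\geq2$. (The space $\ch^1$ is a rescaled $\rh^2$.) A \emph{representation on $X$} is a homomorphism from $\Gamma$ to $\PO(n,1)$ or $\PU(n,1)$ respectively. It is \emph{minimal} if it preserves no proper totally geodesic subspace. Let $\sc$ be the set of non-separating simple closed curves on $\Sigma_g$. Our main result is the following.

\begin{theorem}\label{main}
Let $g\geq3$. Let $\rho$ and $\sigma$ be discrete, faithful, minimal representations of $\Gamma$ on hyperbolic spaces $X$ and $X'$. Suppose there is $\kappa>0$ such that
$$\ell_\sigma(\gamma)=\kappa\,\ell_\rho(\gamma)\quad\hbox{for all }\gamma\in\sc.$$
Then $\kappa=1$, and there is an isometry $\psi:X\to X'$ such that $\sigma=\psi\rho\psi^{-1}$.
\end{theorem}

Parabolic elements are allowed, and $X$ and $X'$ are not assumed to have the same dimension or the same field. Without minimality, the result takes the following form.

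\begin{corollary}\label{cor}
Let $g\geq3$. If two discrete, faithful representations of $\Gamma$ on hyperbolic spaces have the same lengths on $\sc$, then they have the same lengths on all of $\Gamma$.
\end{corollary}

The existence of the projective points is a result of independent interest, because irreducibility on each pair of pants is a standing hypothesis for Fenchel-Nielsen coordinates such as those of \cite{gk}. For results of this type in $\PSL(2,\C)$ and ${\rm SL}(2,\C)$, see \cite{gkm} and \cite{dls}.

\begin{theorem}\label{pants}
Let $g\geq3$ and let $\rho$ be a discrete, faithful, minimal representation of $\Gamma$ on $\rh^n$ or $\ch^n$. Then $\Sigma_g$ has a pants decomposition such that the image of each curve is loxodromic with $n+1$ distinct eigenvalues, and the image of the fundamental group of each pair of pants acts irreducibly on $\C^{n+1}$.
\end{theorem}

In contrast with the theorem of Bridgeman and Canary, the restriction on the genus in \thmref{main} is necessary.

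\begin{prop}\label{two}
Let $g=2$ and let $X=\rh^4$ or $\ch^2$. There are two convex cocompact, faithful, minimal representations on $X$ that give the same length to every simple closed curve, but are not conjugate by an isometry of $X$.
\end{prop}

Two of our tools are borrowed. Expanding the lengths of highly twisted curves is the method of \cite{bc} and \cite{bcl}, and the configuration of three disjoint curves crossed by a fourth comes from \cite{bcl}. Passing from the powers of a Dehn twist to a continuous twist is a familiar device, see \cite{gx}, and Wang \cite{wang} applies it to two representations at once, as we do. The new steps are \lemref{triple}, which replaces the positivity used in \cite{bcl} and \cite{wang}, and \lemref{match}, which shows that one common rotation eigenvalue forces two pairs to be conjugate.

\medskip
The paper is arranged as follows. \secref{prel} collects standard facts, and \secref{proj} introduces projective points and the invariants attached to them. In \secref{gen} we explain how to choose a generic marking of the surface. \thmref{pants} is proved in \secref{spants}, and \thmref{main} and \corref{cor} in \secref{smain}. \secref{stwo} treats genus two.

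\medskip
\thmref{main} covers the groups $\Sp(1,1)$ and $\GL(2,\H)$ considered in \cite{gk}, through their actions on $\rh^4$ and $\rh^5$. We do not settle the problem for $\Sp(n,1)$ with $n\geq2$, or for the octonionic plane. The obstacle in the quaternionic case is described in Remark~\ref{quat}.

\section{Preliminaries}\label{prel}

\subsection{Hyperbolic spaces}
Let $V=\C^{n,1}$, $n\geq2$, with its standard Hermitian form $\langle\cdot,\cdot\rangle$, linear in the first variable. The negative lines form $\ch^n$ and the null lines form its boundary. Distinct null lines are never orthogonal. We use one letter for a boundary point and for a vector representing it. The real points of $\ch^n$ form a totally geodesic $\rh^n$, and $\PO(n,1)\subset\PU(n,1)$. Every totally geodesic subspace is a copy of some $\rh^k$ or $\ch^k$, see \cite{cg}.

We call $\rho:\Gamma\to\PU(V)$ \emph{admissible} if it is discrete and faithful and its limit set spans $V$. The representations in Theorems \ref{main} and \ref{pants} are admissible, because the span of the limit set cuts out an invariant totally geodesic subspace. If $\rho$ is admissible, so is its complex conjugate $\bar\rho$, and the two have the same lengths. We often write $\gamma\xi$ for $\rho(\gamma)\xi$. Objects attached to a second representation $\sigma$ carry a prime.

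\subsection{Loxodromic isometries}
Suppose $\rho(a)$ is loxodromic, with attracting and repelling fixed points $a^+$ and $a^-$. It has a unique lift $A\in{\rm U}(V)$ such that
$$Aa^+=\lambda a^+,\qquad Aa^-=\lambda^{-1}a^-,\qquad \lambda=e^{\ell_\rho(a)}.$$
The form is positive definite on the orthogonal complement of $a^+$ and $a^-$. So $A$ is diagonalizable and its other eigenvalues have modulus one. We call them the \emph{rotation eigenvalues} of $a$. The letters $A,B,C,F$ denote lifts to ${\rm U}(V)$ of $\rho(a),\rho(b),\rho(c),\rho(f)$, normalized in this way when the element is loxodromic.

For $s>0$ let $D_a(s)$ be the \emph{dilation} that multiplies $a^\pm$ by $s^{\pm1}$ and fixes their orthogonal complement. Its derivative at $s=1$ is $H(a^+,a^-)$, where for distinct boundary points $\xi,\eta$ we put
\begin{equation}\label{H}
H(\xi,\eta)v=\frac{\langle v,\eta\rangle}{\langle\xi,\eta\rangle}\,\xi-\frac{\langle v,\xi\rangle}{\langle\eta,\xi\rangle}\,\eta .
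\end{equation}

\begin{lemma}\label{dil}
Let $N\geq1$. The Zariski closure of $\{A^k:k\in N\Z\}$ contains every $D_a(s)$. If $\ell_\rho(a)=\ell_\sigma(a)$, the Zariski closure of $\{(A^k,A'^k):k\in N\Z\}$ contains every $(D_a(s),D'_a(s))$.
\end{lemma}

\begin{proof}
In an eigenbasis, the closure is the group of diagonal matrices whose entries satisfy all monomial relations satisfied by the $N$-th powers of the eigenvalues. Such a relation also holds for the moduli of the eigenvalues, and so for any common real power of these moduli.
\end{proof}

\subsection{Discrete surface groups}
Let $\rho$ be admissible. We use the following facts, for which see \cite{cg} and \cite{bow}.

\smallskip
(F1) Every non-trivial element is loxodromic or parabolic, and parabolic elements are not diagonalizable. A non-cyclic subgroup acts on its limit set with dense orbits.

(F2) The stabilizer in $\Gamma$ of a boundary point is virtually nilpotent, hence cyclic. Thus elements with independent homology classes have no common fixed point. Also, if $f$ is loxodromic, no element of $\Gamma$ sends $f^+$ to $f^-$. Such an element would conjugate $f$ to $f^{-1}$, which does not happen in $\Gamma$.

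(F3) If $f$ is loxodromic and $\alpha,\beta\in\Gamma$, then $\alpha f^m\beta$ is loxodromic for large $m$. As $m\to\infty$, its attracting and repelling points tend to $\alpha f^+$ and $\beta^{-1}f^-$, and
\begin{equation}\label{len}
\ell_\rho(\alpha f^m\beta)-m\,\ell_\rho(f)\longrightarrow\log\left|\frac{\langle\alpha f^+,\beta^{-1}f^-\rangle}{\langle f^+,f^-\rangle}\right|,
\end{equation}
where $\alpha$ and $\beta$ act through unitary lifts. Indeed, $e^{-m\ell_\rho(f)}\alpha F^m\beta$ converges to a rank one operator whose trace is the quotient in \eqref{len}, and this is non-zero by (F2). If $f$ is parabolic and $\beta$ moves its fixed point, then again $f^m\beta$ is loxodromic for large $m$.

\section{Projective Points}\label{proj}

Let $\rho(a)$ be loxodromic. For an eigenvalue $\mu$ of $A$, let $\Pi_\mu$ be the spectral projection onto its eigenspace. The adjoint of $\Pi_\mu$ is $\Pi_{1/\bar\mu}$.

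\begin{definition}
The element $a$ is \emph{regular} if $A$ has $n+1$ distinct eigenvalues. In that case the eigenlines of the $n-1$ rotation eigenvalues are the \emph{projective points} of $a$.
\end{definition}

As in \cite[Lemma 4.1]{gk}, a regular element is determined by its eigenvalues, fixed points and projective points. We need to describe the position of a vector $\xi$ relative to these points. Put
$$\supp_a(\xi)=\{\mu:\Pi_\mu\xi\neq0\},\qquad U(a,\xi)=\spn\{A^k\xi:k\in\Z\}=\bigoplus_\mu\C\,\Pi_\mu\xi.$$
We say that $\xi$ is \emph{cyclic} for $a$ if $U(a,\xi)=V$. This happens exactly when $a$ is regular and $\xi$ is orthogonal to none of its fixed points and projective points.

\begin{lemma}\label{uniq}
Let $\varphi:V\to V'$ be a linear isomorphism that conjugates the projective transformation $\rho(a)$ to $\sigma(a)$. Then $\varphi A=A'\varphi$. If $\xi$ is cyclic for $a$, then $\varphi$ is determined up to a scalar by the line through $\varphi(\xi)$.
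\end{lemma}

\begin{proof}
We have $\varphi A\varphi^{-1}=zA'$ for some $z\in\C$. Determinants show that $|z|=1$, and the eigenvalues of largest modulus show that $z>0$. So $z=1$ and $\varphi(A^k\xi)=A'^k\varphi(\xi)$ for all $k$.
\end{proof}

\subsection{Invariants of two boundary points}
Let $\xi$ and $\eta$ be boundary points that are cyclic for $a$. Define
\begin{equation}\label{tw}
t_\mu=\frac{\langle\Pi_\mu\xi,\eta\rangle}{\langle\Pi_\lambda\xi,\eta\rangle},\qquad w_k=\sum_{|\zeta|=1}t_\zeta\,\zeta^k\quad(k\in\Z),
\end{equation}
where the sum is over the rotation eigenvalues. All the $t_\mu$ are non-zero. The number $\langle A^k\xi,\eta\rangle$ is a non-zero constant times
\begin{equation}\label{p}
p_k=\lambda^k+w_k+t_{1/\lambda}\lambda^{-k}.
\end{equation}
Recall that a finite linear combination of sequences $\zeta^k$, with distinct $\zeta$ of modulus one, tends to zero as $k\to\infty$ only if all its coefficients vanish.

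\begin{lemma}\label{trace}
For a rotation eigenvalue $\zeta$ we have, as $k\to+\infty$,
$$\tr\big((\Pi_\zeta-\Pi_\lambda)H(A^k\xi,\eta)\big)=-1+\lambda^{-k}\big(w_k+t_\zeta\zeta^k-\overline{t_\zeta\zeta^k}\,\big)+O(\lambda^{-2k}).$$
\end{lemma}

\begin{proof}
By \eqref{H} and the formula for the adjoint of $\Pi_\mu$, the left side equals
$$\frac{t_\zeta\zeta^k-\lambda^k}{p_k}-\overline{\left(\frac{t_\zeta\zeta^k-t_{1/\lambda}\lambda^{-k}}{p_k}\right)}.$$
Now expand using \eqref{p}.
\end{proof}

\subsection{Eigenvalues that do not split}
Let $\delta(M)$ denote the degree of the minimal polynomial of an operator $M$.

\begin{lemma}\label{split}
Let $M(s)$ be a smooth family of operators such that $M(1)$ is diagonalizable and $\delta(M(s))\leq\delta(M(1))$. Let $\mu$ be an eigenvalue of $M(1)$, with spectral projection $\Pi$. Then, for $s$ near $1$, the operator $M(s)$ has only one eigenvalue $\mu(s)$ near $\mu$, and $\Pi\dot M(1)\Pi=\dot\mu(1)\Pi$.
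\end{lemma}

\begin{proof}
The minimal polynomial of $M(s)$ has a root near each of the $\delta(M(1))$ eigenvalues of $M(1)$. By the bound on its degree it has exactly one root near each, and this root is simple. So $M(s)\Pi(s)=\mu(s)\Pi(s)$, where the spectral projection $\Pi(s)$ is smooth in $s$. Differentiate at $s=1$ and multiply on the left by $\Pi$.
\end{proof}

\section{Twists and Generic Markings}\label{gen}

Let $\mathcal A$ be the group of automorphisms of $\Gamma$ induced by orientation-preserving homeomorphisms. It preserves $\sc$, so we are free to precompose all representations under consideration with one element of $\mathcal A$.

Fix admissible representations $\rho_i:\Gamma\to\PU(V_i)$, $i=1,\dots,q$. Let $\mathcal O$ be the $\mathcal A$-orbit of the tuple $(\rho_1,\dots,\rho_q)$ in the complex variety $\Hom(\Gamma,\prod_i\PGL(V_i))$. Fix an irreducible component $Z$ of the Zariski closure of $\mathcal O$. Then $\mathcal O\cap Z$ is Zariski dense in $Z$. Since $\mathcal A$ permutes the finitely many components, there is $N\geq1$ such that $\theta^N$ preserves $Z$ for every $\theta\in\mathcal A$.

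\begin{definition}
A statement holds \emph{generically} if it holds at all points of $\mathcal O$ in some non-empty Zariski open subset of $Z$.
\end{definition}

Finitely many statements that hold generically hold simultaneously at some point of $\mathcal O$. We keep the letters $\rho,\sigma$ for members of the tuple at the point under consideration.

For operators $A,F$ put $r(A,F)=\dim\spn\{A^kF^l:k,l\geq0\}$.

\begin{lemma}\label{max}
Fix $a,f\in\Gamma$ and let $R$ be one of the functions
$$\delta(A),\qquad r(A,F),\qquad \delta(\Ad A\oplus\Ad A')$$
on $Z$. Generically, the point $x$ satisfies $R(x\circ\theta^k)\leq R(x)$ for all $\theta\in\mathcal A$ and all $k\in N\Z$.
\end{lemma}

\begin{proof}
Each function is independent of the lifts, and is the dimension of the span of matrices that depend algebraically on these lifts. So it attains its maximum over $Z$ on a non-empty Zariski open set. The points $x\circ\theta^k$ lie in $Z$.
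\end{proof}

We apply this to Dehn twists $T_\gamma$. Suppose a loop $a$ crosses $\gamma$ at $j$ points, always in the same direction. Let $\gamma_i$ be the loop that follows $a$ to the $i$-th crossing, goes round $\gamma$, and returns. Then
\begin{equation}\label{twist}
T_\gamma^k(a)=\gamma_1^k\cdots\gamma_j^k\,a,
\end{equation}
where here and below the sense of each twist is chosen to make the formula hold. A change of base point conjugates all loops simultaneously and does not affect the functions $R$.

\begin{lemma}\label{lox}
Let $a\in\sc$. Generically, $\rho(a)$ is loxodromic.
\end{lemma}

\begin{proof}
Diagonalizability is a constructible condition. So if the lemma fails, then by (F1) there is a non-empty open set $\Omega\subset Z$ on which $\rho(a)$ is never diagonalizable. Take $x\in\mathcal O\cap\Omega$ and a simple closed curve $b$ crossing $a$ once. By (F2) and (F3), $\rho(b^ka)$ is loxodromic for large $k$. Hence $x\circ T_b^k\in Z\setminus\Omega$ for all large $k\in N\Z$. This is a Zariski closed condition on $x(b)^k$. The Zariski closure of a subsemigroup of an algebraic group contains the identity, so the condition holds for $k=0$. This contradicts $x\in\Omega$.
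\end{proof}

\section{Proof of \thmref{pants}}\label{spants}

In this section and the next, $g\geq3$. By \lemref{lox}, we may always assume that finitely many given curves of $\sc$ are loxodromic.

\subsection{Configurations of curves}
All curves below are simple, closed and oriented, and all arcs are embedded. We use four configurations.

\smallskip
A \emph{pair} $(a,f)$ consists of two disjoint curves with connected complement, and an arc from $a$ to $f$ whose interior misses both.

A \emph{fork} $(a;e,f)$ consists of three disjoint curves with connected complement, and a tripod that has one end on each curve and otherwise misses them.

A \emph{triple} $(a,c,f)$ consists of three disjoint curves with connected complement, and an arc from $a$ to $f$ whose interior crosses $c$ once and misses $a\cup f$.

A \emph{cycle} $(b;a_1,a_2,a_3)$ consists of three disjoint curves $a_1,a_2,a_3$ with connected complement, and a curve $b$ that crosses each of them once, in this order.

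\smallskip
In each case we regard the curves as elements of $\Gamma$ by joining them to a common base point along the arc, the tripod, or $b$. For a cycle the base point is $a_1\cap b$, and we define $a_i$ for all $i\in\Z$ by $a_{i+3}=ba_ib^{-1}$. With the arcs provided by $b$, every $(a_i,a_{i\pm1})$ is a pair, every $(a_i,a_{i+1},a_{i+2})$ is a triple, and every $(b;a_i,a_{i+1},a_{i+2})$ is a cycle.

The auxiliary curves below exist for one reason: a connected surface stays connected when it is cut along an arc joining two different boundary components.

\subsection{Supports}

\begin{lemma}\label{fork}
Let $(a;e,f)$ be a fork. Generically, $\supp_a(e^+)=\supp_a(f^+)$.
\end{lemma}

\begin{proof}
By symmetry it is enough to show that $\Pi_\mu f^+=0$ implies $\Pi_\mu e^+=0$. Let $\tau$ be the arc of the tripod from $a$ to $f$. Choose a curve $h$ that starts at the centre of the tripod, follows the branch to $e$, crosses $e$, and returns to the centre from the other side of $\tau$, otherwise avoiding the tripod and the three curves. Then $h_m=T_e^m(h)=e^mh$ misses $a\cup f$ and crosses $\tau$ once. So $T_{h_m}^k$ fixes $a$ and sends $f$ to $h_m^kfh_m^{-k}$. For large $m$ the element $h_m$ is loxodromic. Writing $D=D_{h_m}$, Lemmas \ref{max} and \ref{dil} give
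\begin{equation}\label{rr}
r\big(A,D(s)FD(s)^{-1}\big)\leq r(A,F).
\end{equation}

Let $\Pi^f_\nu$ be the spectral projections of $F$. The non-zero products $\Pi_\mu\Pi^f_\nu$ form a basis of the span of the $A^kF^l$. In the same way, the left side of \eqref{rr} counts the $(\mu,\nu)$ with $\Pi_\mu D(s)\Pi_\nu^f\neq0$. A product that is non-zero at $s=1$ stays non-zero nearby. So by \eqref{rr}, a product that vanishes at $s=1$ vanishes nearby.

Thus $\Pi_\mu f^+=0$ implies $\Pi_\mu D(s)f^+=0$ for $s$ near $1$. This is a Laurent polynomial in $s$. Its coefficient of $s$ is a non-zero multiple of $\Pi_\mu h_m^+$, since $f^+\neq h_m^-$ by (F2). So $\Pi_\mu h_m^+=0$. Finally $h_m^+\to e^+$ by (F3).
\end{proof}

\subsection{Multiple eigenvalues}

\begin{lemma}\label{triple}
Let $(a,c,f)$ be a triple. Generically, $U(c,f^+)\subset U(a,c^+)$.
\end{lemma}

\begin{proof}
Choose a point $o$ on the arc between $a$ and $c$, and call the part from $a$ to $o$ the stem. Prolong the rest of the arc across $f$ and back to $o$. This gives a curve $d$ that misses $a$, meets the stem only at $o$, and crosses $c$ and $f$ once each. Next prolong the stem across $d$ and back to the other side of $a$. This gives a curve $b$ that crosses $a$ and $d$ once each and misses $c\cup f$. We base $d$ along the stem, and put
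$$\xi_l=c^lf^+\quad(0\leq l\leq n),\qquad\eta=d^{-1}f^-.$$

\emph{Step 1. Generically $c^+$, $\eta$ and all the $\xi_l$ have the same support.} The point $\eta$ is the attracting point of $f^{-1}$, joined to $a$ by the stem and the backward arc of $d$. The stem, this backward arc, and the forward arc from $o$ to $c$ form a tripod. So $\supp_a(c^+)=\supp_a(\eta)$ by \lemref{fork}.

The point $\xi_l$ is the attracting point of $f$, joined to $a$ by the stem and the forward arc of $T_c^l(d)$. The backward arc of $T_c^l(d)$ is that of $d$. Remove from $\Sigma_g$ a neighbourhood of the union of $a$, the stem, $T_c^l(d)$ and $f$. What remains is connected and has genus $g-2\geq1$. Take a non-separating curve $e$ in it and join $e$ to the stem. Then $e$ forms a fork with each of the two arcs from $a$ to $f$. So $\supp_a(\xi_l)=\supp_a(e^+)=\supp_a(\eta)$.

\emph{Step 2. Generically, for each $\mu$ in this support, the vectors $\Pi_\mu\xi_l$ lie on one line.} This is clear for $\mu=\lambda^{\pm1}$. Let $|\mu|=1$ and write $\Pi=\Pi_\mu$, which is self-adjoint. We have $\Pi\eta\neq0$, and by the Cayley-Hamilton theorem the identity is a linear combination of negative powers of $B$. So there is a least $j\geq1$ such that
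$$y=\Pi B^{-j}\eta\neq0.$$
The vector $y$ does not depend on $l$. We show that $u=\Pi\xi_l$ is a multiple of $y$.

The curve $d_m=T_c^lT_f^m(d)=c^lf^md$ misses $a$ and crosses $b$ once. So $\gamma=T_b^j(d_m)=b^jd_m$ is a simple closed curve that crosses $a$ at $j$ points, always in the same direction. These points lie on the short segment of $a$ inside an annulus about $b$. Based at these crossings, $\gamma$ reads
$$\gamma_i=b^{-i}\gamma b^i=b^{j-i}c^lf^md\,b^i,\qquad i=1,\dots,j.$$
By \eqref{twist}, $T_\gamma^k(a)$ is the product of the $\gamma_i^k$, in some fixed order, followed by $a$. For large $m$ the element $\gamma$ is loxodromic. Lemmas \ref{max} and \ref{dil} then give $\delta(M(s))\leq\delta(A)$, where
$$M(s)=\Big(\prod_iB^{-i}D_\gamma(s)B^i\Big)A.$$
By \lemref{split}, $\sum_i\Pi H(\gamma_i^+,\gamma_i^-)\Pi\in\C\,\Pi$. Letting $m\to\infty$ and using (F3), we obtain
\begin{equation}\label{sum}
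\sum_{i=1}^j\Pi\,H(B^{j-i}\xi_l,B^{-i}\eta)\,\Pi\in\C\,\Pi.
\end{equation}
For $i<j$ we have $\Pi B^{-i}\eta=0$, so the $i$-th term vanishes by \eqref{H}. Hence, with $z=\langle\xi_l,B^{-j}\eta\rangle\neq0$, the operator
$$v\longmapsto z^{-1}\langle v,y\rangle u-\bar z^{-1}\langle v,u\rangle y$$
is a scalar on $\Pi V$. The form is positive definite on $\Pi V$. If $u$ were not a multiple of $y$, there would be $v\in\Pi V$ orthogonal to $y$ but not to $u$. Its image would be a non-zero multiple of $y$, and so not a multiple of $v$. This proves Step 2.

By the two steps, $\xi_0,\dots,\xi_n$ lie in $U(a,\xi_0)$. They span $U(c,f^+)$, so $U(c,f^+)\subset U(a,f^+)$. In particular $c^+=\lim_{l\to\infty}c^lf^+$ lies in $U(a,f^+)$. As $c^+$ and $f^+$ have the same support, $U(a,c^+)=U(a,f^+)$.
\end{proof}

\subsection{Going round a cycle}
A pair $(a,c)$ determines a pair of pants $P$, namely a neighbourhood of the arc and of the two boundary circles that it joins in the surface cut along $a\cup c$. We have $\pi_1(P)=\langle a,c\rangle$. The complement $Q$ of $P$ is connected, and has genus $g-2$ and three boundary components.

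\begin{lemma}\label{cyc}
There are finitely many cycles $(b;a_1,a_2,a_3)$ with the following properties. In each of them $\langle a_1,a_2\rangle=\pi_1(P)$. In the first one $(a_1,a_2)=(a,c)$. Their curves $b$, together with $\pi_1(P)$, generate $\Gamma$.
\end{lemma}

\begin{proof}
Take an arc in $Q$ joining two different boundary components, and close it up by an arc in $P$ to a curve $b$. Let $a_1$ and $a_2$ be the boundary curves where $b$ enters and leaves $P$. Joined by the arc in $P$, they generate $\pi_1(P)$. Since $Q$ has positive genus, it contains a non-separating curve $a_3$ that crosses the first arc once. This gives a cycle, which we join to the base point inside $P$. Apply the construction once with the given arc from $a$ to $c$. Then apply it to each member of a system of disjoint arcs that join different boundary components and cut $Q$ into discs. The union of $P$ and these arcs carries $\Gamma$.
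\end{proof}

\begin{prop}\label{span}
Let $(a,c)$ be a pair. Generically, $c^+$ is cyclic for $a$. In particular, $a$ is regular.
\end{prop}

\begin{proof}
Consider one of the cycles of \lemref{cyc} and put $U_i=U(a_i,a_{i+1}^+)$. By \lemref{triple}, generically
$$U_1\supset U_2\supset U_3\supset U_4=BU_1.$$
The two ends have the same dimension, so these spaces coincide. Thus $U_1$ is invariant under $a_1$, $a_2$ and $b$. It is spanned by limit points of $\pi_1(P)$, so by (F1) it is the span $W$ of the limit set of $\pi_1(P)$.

The space $W$ does not depend on the cycle. By \lemref{cyc} it is invariant under $\Gamma$. So it contains the whole limit set, and $W=V$. The first cycle gives $U(a,c^+)=V$.
\end{proof}

\subsection{Proof of \thmref{pants}}
\begin{proof}
Take a pants decomposition whose dual graph is a $(2g-2)$-gon with opposite vertices joined. Each pair of pants has connected complement, so any two of its boundary curves form a pair. By \propref{span} there is $\theta\in\mathcal A$ such that, under $\rho\circ\theta$, both $c^+$ and $c^-$ are cyclic for $a$ for each of these finitely many pairs $(a,c)$. All the curves are then regular.

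Let $W\neq0$ be a subspace invariant under $A$ and $C$. It is not orthogonal to $c^-$, for otherwise it would be orthogonal to $U(a,c^-)=V$. Applying high powers of $C$, we find $c^+\in W$, and so $W=V$. The image of the decomposition under $\theta$ therefore has the required properties for $\rho$.
\end{proof}

\begin{remark}\label{quat}
For $\Sp(n,1)$ a boundary point is a complex $2$-plane in $\C^{2n+2}$. The vectors $u$ and $y$ in \lemref{triple} become matrices with two columns, and the surviving term of \eqref{sum} can vanish although both are non-zero and their images differ. We have not been able to exclude this.
\end{remark}

\section{Proof of \thmref{main}}\label{smain}

We apply \secref{gen} to the tuple $(\rho,\bar\rho,\sigma,\bar\sigma)$. For a cycle $(b;a,c,f)$ we now put
$$\xi_l=c^lf^+\quad(l\in\Z),\qquad\eta=b^{-1}f^-.$$
By \propref{span}, generically $c^+$ and $\eta$ are cyclic for $a$, and $f^+$ is cyclic for $c$, in all four representations. Since $\xi_l\to c^+$, the point $\xi_l$ is cyclic for $a$ when $l$ is large. For such $l$ we have the invariants $t_\mu$ and $w_k$ of $(\xi_l,\eta)$, defined in \eqref{tw}. We shall measure them with the curves
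$$\gamma_{k,l,m}=T_a^kT_c^lT_f^m(b)=a^kc^lf^mb\in\sc.$$
Each of these crosses $a$ once. As $m\to\infty$, its fixed points tend to $a^k\xi_l$ and $\eta$.

\subsection{Classification of pairs}
We say that $a$ is \emph{matched} for two representations if its images under them have a rotation eigenvalue in common. In the next two lemmas, $\rho$ and $\sigma$ stand for any two members of the tuple that have the same lengths on $\sc$.

\begin{lemma}\label{match}
Let $(b;a,c,f)$ be a cycle. Generically, if $a$ is matched, then the following hold.
\begin{enumerate}
\item $A$ and $A'$ have the same eigenvalues, and for all large $l$ we have $t_\mu=t'_\mu$ for every $\mu$.
\item There is a linear isomorphism $\varphi:V\to V'$ that conjugates $\rho$ to $\sigma$ on $\langle a,c\rangle$ and sends the point $f^+$ to $f'^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta$ be a common rotation eigenvalue. Since $\lambda=\lambda'$, the number $\zeta/\lambda$ is an eigenvalue of both $\Ad A$ and $\Ad A'$. Let $\gamma=\gamma_{k,l,m}$ with $m$ large. The $i$-th power of $T_\gamma$ sends $a$ to $\gamma^ia$, and $\ell_\rho(\gamma)=\ell_\sigma(\gamma)$. By Lemmas \ref{max} and \ref{dil}, the family
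$$M(s)=\Ad(D_\gamma(s)A)\oplus\Ad(D'_\gamma(s)A')$$
satisfies the hypothesis of \lemref{split}. The eigenvalues of $A$ and $A'$ are simple, so they continue smoothly to eigenvalues of $D_\gamma(s)A$ and $D'_\gamma(s)A'$. By \lemref{split},
$$\zeta(s)/\lambda(s)=\zeta'(s)/\lambda'(s)\quad\hbox{for $s$ near }1.$$
The logarithmic derivative at $s=1$ of an eigenvalue $\mu(s)$ of $D_\gamma(s)A$ is $\tr(\Pi_\mu H(\gamma^+,\gamma^-))$. So, differentiating and letting $m\to\infty$,
$$\tr\big((\Pi_\zeta-\Pi_\lambda)H(A^k\xi_l,\eta)\big)=\tr\big((\Pi'_\zeta-\Pi'_\lambda)H(A'^k\xi'_l,\eta')\big)\quad\hbox{for all }k.$$
Put $\varepsilon=t_\zeta-t'_\zeta$. By \lemref{trace}, the sequence
$$w_k-w'_k+\varepsilon\zeta^k-\bar\varepsilon\bar\zeta^k$$
tends to zero, and so all its coefficients vanish. The coefficient of $\zeta^k$ is $2\varepsilon$ if $\zeta\neq\pm1$, and $2\varepsilon-\bar\varepsilon$ if $\zeta=\pm1$. In both cases $\varepsilon=0$. Hence $w_k=w'_k$ for all $k$. As the $t_\mu$ and $t'_\mu$ are non-zero, $A$ and $A'$ have the same rotation eigenvalues $\mu$, and $t_\mu=t'_\mu$ for these.

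The same argument with $a^{-1}$ in place of $a$ gives $t_\zeta/t_{1/\lambda}=t'_\zeta/t'_{1/\lambda}$. So $t_{1/\lambda}=t'_{1/\lambda}$ as well.

(2) The functionals $\langle\cdot,\eta\rangle$ and $\langle\cdot,\eta'\rangle$ are non-zero on every eigenline of $A$ and $A'$ respectively. So there is a unique isomorphism $\varphi$ with
$$\varphi A=A'\varphi,\qquad\langle\varphi v,\eta'\rangle=\langle v,\eta\rangle\quad(v\in V).$$
It carries the fixed points and projective points of $\rho(a)$ to those of $\sigma(a)$, and it does not depend on $l$. By (1), $\varphi(\xi_l)$ is a multiple of $\xi'_l$ for all large $l$.

It follows that $\xi_l$ is an eigenvector of $K=\varphi^{-1}C'^{-1}\varphi C$ for all large $l$. The eigenspaces of $K$ give finitely many disjoint closed sets in projective space, and the points $\xi_l$ converge. So they eventually lie in one eigenspace. Any $n+1$ consecutive $\xi_l$ span $V$, because $f^+$ is cyclic for $c$. Hence $K$ is a scalar, and $\varphi$ conjugates $\rho(c)$ to $\sigma(c)$. Since $f^+=c^{-l}\xi_l$, it sends $f^+$ to $f'^+$.
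\end{proof}

\subsection{Closing a cycle}

\begin{lemma}\label{close}
Let $(b;a_1,a_2,a_3)$ be a cycle. Generically, any linear isomorphism $\varphi$ that conjugates $\rho$ to $\sigma$ on $\langle a_1,a_2\rangle$ also conjugates $\rho(b)$ to $\sigma(b)$.
\end{lemma}

\begin{proof}
We consider isomorphisms up to scalars. By \lemref{uniq} and \propref{span}, there is at most one $\varphi_i$ that conjugates $\rho(a_i)$ to $\sigma(a_i)$ and sends $a_{i+1}^+$ to $a'^+_{i+1}$. Any isomorphism that conjugates $\rho$ to $\sigma$ on $\langle a_i,a_{i+1}\rangle$ has these two properties. In particular $\varphi_1=\varphi$.

Suppose $\varphi_i$ exists, where $1\leq i\leq4$. Then $a_i$ is matched, by \lemref{uniq}. \lemref{match}, applied to $(b;a_i,a_{i+1},a_{i+2})$, gives an isomorphism that must be $\varphi_i$. So $\varphi_i$ conjugates $\rho(a_{i+1})$ to $\sigma(a_{i+1})$ and sends $a^+_{i+2}$ to $a'^+_{i+2}$. That is, $\varphi_{i+1}$ exists and equals $\varphi_i$.

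Hence $\varphi_4=\varphi$. On the other hand $(a_4,a_5)=(ba_1b^{-1},ba_2b^{-1})$, so uniqueness gives $\varphi_4=\sigma(b)\varphi\rho(b)^{-1}$.
\end{proof}

\subsection{Finding a common eigenvalue}
We return to the representations $\rho$ and $\sigma$ of \thmref{main}.

\begin{lemma}\label{first}
We have $\kappa=1$. Further, if $(b;a,c,f)$ is a cycle, then generically $a$ is matched for $(\rho,\sigma)$ or for $(\rho,\bar\sigma)$.
\end{lemma}

\begin{proof}
Work at a generic point and fix a large $l$. We first claim that the sequence $\Re w_k$ is not identically zero. Otherwise each term $t_\zeta\zeta^k$ of $w_k$ cancels against a term of $\bar w_k$. There is at least one such term, as $n\geq2$, and so $a$ is matched for $(\rho,\bar\rho)$. The invariant of $\bar\rho$ is $\bar w_k$, so \lemref{match} gives $w_k=\bar w_k$. Then $w_k=0$ for all $k$, which contradicts $t_\zeta\neq0$. In the same way, $\Re w'_k$ is not identically zero.

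Now $\lambda'=\lambda^\kappa$. Apply the hypothesis to $f$ and to $\gamma_{k,l,m}$, and let $m\to\infty$. By \eqref{len}, the difference $\log|p'_k|-\kappa\log|p_k|$ does not depend on $k$. By \eqref{p} it tends to zero as $k\to+\infty$, so it vanishes. Expanding it, we get
$$\lambda^{-\kappa k}\,\Re w'_k-\kappa\lambda^{-k}\,\Re w_k=O(\lambda^{-2k}+\lambda^{-2\kappa k}).$$
If $\kappa>1$ this forces $\Re w_k\to0$, and if $\kappa<1$ it forces $\Re w'_k\to0$. Both contradict the claim. So $\kappa=1$, and then $\Re w_k=\Re w'_k$ for all $k$. This sequence is not zero, so some rotation eigenvalue of $A$ equals a rotation eigenvalue of $A'$ or the conjugate of one.
\end{proof}

\subsection{Proof of \thmref{main}}
\begin{proof}
By \lemref{first}, the four members of the tuple have the same lengths on $\sc$. Fix a pair $(a,c)$ and the cycles of \lemref{cyc}. Choose a point of $\mathcal O$ at which \lemref{first} holds for the first cycle, and Lemmas \ref{match} and \ref{close} hold for all these cycles, both for $(\rho,\sigma)$ and for $(\rho,\bar\sigma)$. It suffices to prove the theorem at this point.

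Complex conjugation is an isometry of $X'$, so we may assume that $a$ is matched for $(\rho,\sigma)$. \lemref{match} gives an isomorphism $\varphi:V\to V'$ that conjugates $\rho$ to $\sigma$ on $\langle a,c\rangle$. By \lemref{close} it does so on the curve $b$ of each cycle. By \lemref{cyc} it does so on all of $\Gamma$.

Comparing determinants, $\varphi$ conjugates unitary lifts of $\rho(\gamma)$ to unitary lifts of $\sigma(\gamma)$. So the pull-back of the Hermitian form of $V'$ is invariant under the unitary lifts of $\rho(\Gamma)$. These act irreducibly by \thmref{pants}. By Schur's lemma the pull-back is a real multiple of the form of $V$. The multiple is positive, since the signatures $(n,1)$ and $(1,n)$ differ. Thus $\varphi$ induces an equivariant isometry $\psi$ of the ambient complex hyperbolic spaces.

By minimality, $X$ is the smallest totally geodesic subspace whose boundary contains the limit set of $\rho$, and likewise for $X'$ and $\sigma$. Hence $\psi(X)=X'$.
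\end{proof}

\subsection{Proof of \corref{cor}}
\begin{proof}
Restrict each representation to the smallest totally geodesic subspace whose boundary contains its limit set. The restriction is minimal. It is discrete and faithful, because $\Gamma$ acts properly and has no torsion. It has the same lengths, because the nearest point projection does not increase distances. If the subspace is $\ch^1$, rescale it to $\rh^2$. The lengths on $\sc$ are now proportional, and $\kappa$ is the ratio of the two scale factors. By \thmref{main} these factors are equal and the two restrictions are conjugate.
\end{proof}

\section{Surfaces of Genus Two}\label{stwo}

A surface of genus two contains no triple, so the above arguments do not apply. The failure is real, and it is caused by the hyperelliptic involution.

\subsection{Proof of \propref{two}}
\begin{proof}
Let $G$ be the full isometry group of $X=\rh^4$ or $\ch^2$, of dimension $10$ or $8$ respectively. The group $\Gamma$ has index two in
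$$\Delta=\langle s_1,\dots,s_6\mid s_1^2=\dots=s_6^2=s_1\cdots s_6=1\rangle,$$
and the hyperelliptic involution $\iota$ acts on $\Gamma$ as conjugation by $s_1$. By a theorem of Haas and Susskind \cite{hs}, $\iota$ preserves every unoriented simple closed curve up to isotopy. So $\rho$ and $\rho\circ\iota$ always have the same simple lengths. We need a faithful, convex cocompact, minimal $\rho$ for which they are not conjugate.

Start with a Fuchsian representation preserving a real plane $Y\subset X$. Bend it slightly along two disjoint curves with connected complement, by rotations about their axes, as in \cite{jm}. In $\rh^4$ choose rotations that tilt $Y$ in two independent normal directions. In $\ch^2$ choose small non-trivial rotations about the complex lines containing the axes. The result is faithful and convex cocompact, as this is an open condition. It is minimal, because an invariant totally geodesic subspace must contain $Y$ and its tilted copies.

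So the faithful, convex cocompact, minimal representations contain a non-empty open set $\mathcal U\subset\Hom(\Gamma,G)$. They have trivial centralizers, so by \cite{gold} $\mathcal U$ is a manifold of dimension $3\dim G$, that is, $30$ or $24$.

Suppose $\rho\in\mathcal U$ and $\rho\circ\iota=\psi\rho\psi^{-1}$. Then $\psi^2$ centralizes $\rho$, so $\psi^2=1$ and $\rho$ extends to $\Delta$ by $s_1\mapsto\psi$. The group $G$ has finitely many conjugacy classes of involutions. Their dimensions are at most $6$ for $\rh^4$, and at most $5$ for $\ch^2$. The product map from six such classes to $G$ is a submersion at any tuple with trivial centralizer. Indeed, the orthogonal complement of the image of its differential, for the Killing form, is the Lie algebra of that centralizer. So the extensions lie in finitely many manifolds of dimension at most $6\cdot6-10=26$, or $6\cdot5-8=22$. Their restrictions to $\Gamma$ form a set of measure zero in $\mathcal U$, and any $\rho$ outside this set proves the proposition.
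\end{proof}

\end{document}
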